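# A short proof that orthogonal codes achieve the capacity per unit cost of a convex compound channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Mitra found the capacity per unit cost of a convex compound channel with a free input letter. They showed that it is achieved by orthogonal codes with a mixed strategy and an additive decoder. We give a self-contained proof of about one page. One variational identity gives the converse and, after a nearest-point argument in $\mathbb R^k$, both the code and the decoder. The proof gives an error bound that is uniform over the channel family, and it extends to infinite alphabets.

## 1. The theorem

Let $\mathcal X=\{0\}\cup\mathcal X'$ and $\mathcal Y$ be finite alphabets, with $\mathcal X'\neq\emptyset$. The letter $0$ costs nothing, and each $x\in\mathcal X'$ has cost $c(x)\in(0,\infty)$. A *channel* is a family $W=(W_x)_{x\in\mathcal X}$ of distributions on $\mathcal Y$, used memorylessly. The channel stays fixed during transmission, and the sender and receiver know only that it lies in a nonempty set $\mathcal W$. Logarithms are natural, and $D$ is relative entropy.

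An *$(M,\nu,\varepsilon)$ code* has $M$ codewords of a common length, each of total cost at most $\nu$. Its decoder has average error probability at most $\varepsilon$ for every $W\in\mathcal W$. A rate $R\ge0$ is *achievable* if, for all $\varepsilon,\gamma>0$ and all large $\nu$, there is an $(M,\nu,\varepsilon)$ code with $\log M>\nu(R-\gamma)$. The *capacity per unit cost* is the supremum of the achievable rates.

An *orthogonal code with mixed strategy* is specified by $M$, integers $n_x\ge0$, and functions $g_x:\mathcal Y\to\mathbb R$, for $x\in\mathcal X'$.

- The channel uses form an array with $M$ rows and, for each $x\in\mathcal X'$, $n_x$ columns labelled $x$.
- To send message $m$, put the column labels in row $m$ and $0$ everywhere else.
- An output $y$ in a column labelled $x$ scores $g_x(y)$. The decoder picks the row with the largest total score. Ties count as errors.

Put
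$$
F(W)=\max_{x\in\mathcal X'}\frac{D(W_x\|W_0)}{c(x)} .
$$

**Theorem 1** (Zhang and Mitra [1, Proposition 7, with the formula of Proposition 5]). *If $\mathcal W$ is convex, its capacity per unit cost is*
$$
C=\min_{W\in\overline{\mathcal W}}F(W)\in[0,\infty],
$$
*and every finite rate $R\le C$ is achievable by orthogonal codes with mixed strategy.*

In [1] the convex set $\mathcal W$ is treated as compact, so no closure appears. For sets that are not closed, the closure is necessary (Section 4.3).

## 2. Previous work and what is new

For a single known channel the theorem is due to Verdú [2]. The only proof of Theorem 1 that I know of is the original one [1], which has five stages.

1. The compound channel coding theorem [3] gives a mutual-information formula for the capacity per unit cost.
2. Sion's minimax theorem [4] and Verdú's theorem turn this formula into $\min F$.
3. A Chernoff bound gives the rate of an orthogonal code with one nonzero letter and a given score function.
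4. The score function is optimized using the minimax robustness theorem of Verdú and Poor [5]. This requires finding a least favourable pair and checking its regularity by two first-order expansions. Infinite divergence is treated separately.
5. Stages 3 and 4 are invoked again for mixed strategies, and Sion's theorem is applied a second time.

Related results address different problems. Additive decoders achieve the ordinary capacity of convex compound channels [6, 7], but with random codes. Composite testing is understood for two convex sets of distributions [8, 10] or channels [9], but there the two hypotheses vary independently. In Theorem 1 the same unknown channel determines both $W_x$ and $W_0$. For example, let $W_0=\mathrm{Ber}(t)$ and $W_1=\mathrm{Ber}(t+\frac14)$ with $\frac14\le t\le\frac12$. The two sets of laws intersect, so their Stein exponent is zero, yet $C>0$.

**What is new is the proof.** We first replace each divergence by lower bounds that are affine in the whole channel $W$, one for each pair (letter, score function). A single nearest point then selects the mixed strategy and all the score functions together. The same affine expressions control the error probability.

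This removes the coding theorems [2, 3], mutual information, the least favourable pair and its regularity check. The three applications of minimax theorems are replaced by one short lemma, proved below. Zero transition probabilities and $C=\infty$ need no separate construction. The argument also removes the finite-alphabet assumption of [1] (Theorem 2).

The individual tools are classical. Identity (1) is a form of the Donsker–Varadhan formula, used for example in [11]. A finite subcover followed by a finite-dimensional argument is a standard device in minimax theory [12]. The Donsker–Varadhan formula is combined with Sion's theorem for composite testing in [10, §4.4]. The comparison with the all-zero input follows [2], and splitting the error event near the mean score of the transmitted row follows [1].

## 3. Proof of Theorem 1

The error probability of a fixed code is continuous in $W$. We may therefore replace $\mathcal W$ by its closure and assume that it is compact and convex.

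Write $Pg=\sum_yP(y)g(y)$. For distributions $P,Q$ on a finite set,
$$
D(P\|Q)=\sup_g\,\{Pg+1-Qe^g\},\tag{1}
$$
where $g$ ranges over real functions. Indeed, the expression in braces is a sum over $y$ of terms $pt+p-qe^t$, with $p=P(y)$, $q=Q(y)$ and $t=g(y)$. The supremum of such a term over $t$ is $p\log(p/q)$, with the usual values $0$ if $p=0$ and $\infty$ if $p>0=q$.

For $x\in\mathcal X'$ and $g:\mathcal Y\to\mathbb R$, define
$$
A_{x,g}(W)=W_xg+1-W_0e^g .
$$
This is bounded, continuous and affine in $W$, and concave in $g$. By (1), $F=\sup_{x,g}A_{x,g}/c(x)$. Thus $F$ is lower semicontinuous and attains its minimum $C$ on $\mathcal W$.

### Step 1. The converse

Suppose $C<\infty$ and fix $W$ with $F(W)=C$. Take any $(M,\nu,\varepsilon)$ code. Let $P_m$ be the output law of codeword $m$, let $B_m$ be its decoding set, and let $Q$ be the output law of the all-zero word.

Relative entropy is additive over products, so $D(P_m\|Q)\le\nu C$. Taking $g=(\log M)\mathbf 1_{B_m}$ in (1) gives
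$$
P_m(B_m)\log M-(M-1)\,Q(B_m)\le\nu C .
$$
Average over $m$. Since the sets $B_m$ are disjoint,
$$
(1-\varepsilon)\log M\le\nu C+1 .
$$
Dividing by $\nu$, and letting $\nu\to\infty$ and then $\varepsilon\to0$, shows that no rate above $C$ is achievable.

### Step 2. Choosing the strategy and the scores

**Lemma.** *For every real $R<C$ there are weights $r_x\ge0$ with $\sum_xr_xc(x)=1$, functions $g_x$, and $\delta>0$ such that*
$$
\sum_{x\in\mathcal X'}r_xA_{x,g_x}(W)\ge R+3\delta\qquad\text{for all }W\in\mathcal W.\tag{2}
$$

*Proof.* Put $\ell_{x,g}=A_{x,g}-Rc(x)$. Since $F>R$ on $\mathcal W$, the open sets $\{\ell_{x,g}>0\}$ cover $\mathcal W$. Choose a finite subcover, given by $\ell_j=\ell_{x_j,h_j}$ for $1\le j\le k$. The set
$$
K=\{(\ell_1(W),\dots,\ell_k(W)):W\in\mathcal W\}+[0,\infty)^k
$$
is closed and convex, being a compact convex set plus an orthant. Each of its points has a positive coordinate, so $0\notin K$.

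Let $\lambda$ be the point of $K$ nearest to $0$. For $z\in K$ and $0<t\le1$ we have $|\lambda+t(z-\lambda)|^2\ge|\lambda|^2$. Letting $t\to0$ gives $\lambda\cdot z\ge|\lambda|^2$. Taking $z=\lambda+e_j$, with $e_j$ a coordinate vector, shows that $\lambda_j\ge0$.

Now collect the terms that use the same letter:
$$
r_x=\sum_{j:\,x_j=x}\lambda_j,\qquad g_x=\frac1{r_x}\sum_{j:\,x_j=x}\lambda_jh_j ,
$$
with $g_x=0$ if $r_x=0$. By concavity in $g$, every $W\in\mathcal W$ satisfies
$$
\sum_xr_x\,\ell_{x,g_x}(W)\ \ge\ \sum_j\lambda_j\ell_j(W)\ \ge\ |\lambda|^2>0 .
$$
Rescaling $r$ so that $\sum_xr_xc(x)=1$ gives (2). ∎

### Step 3. The error probability

Fix $R<C$ and take $r_x,g_x,\delta$ from the lemma. Use the orthogonal code with scores $g_x$ and
$$
n_x=\lfloor\nu r_x\rfloor,\qquad M=\lceil e^{\nu R}\rceil .
$$
Each codeword costs at most $\nu$. The functions $A_{x,g_x}$ are bounded, so for all large $\nu$, (2) gives
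$$
\sum_xn_xA_{x,g_x}(W)\ge\nu(R+2\delta)\qquad\text{for all }W\in\mathcal W .
$$

Fix $W\in\mathcal W$. The score $S$ of the transmitted row is a sum of independent terms. It has mean $\mu=\sum_xn_xW_xg_x$ and variance at most $\nu v$, where $v=\sum_xr_x\|g_x\|_\infty^2$. Since $u\le e^{u-1}$, the score $S'$ of any other row satisfies
$$
\mathbb E\,e^{S'-\mu}=e^{-\mu}\prod_x(W_0e^{g_x})^{n_x}\le\exp\Big(-\sum_xn_xA_{x,g_x}(W)\Big)\le e^{-\nu(R+2\delta)} .
$$

An error requires either $S\le\mu-\delta\nu$, or $S'\ge\mu-\delta\nu$ for one of the $M-1\le e^{\nu R}$ other rows. By the inequalities of Chebyshev and Markov,
$$
\Pr(\text{error})\le\frac{v}{\delta^2\nu}+e^{\nu R}\,e^{\delta\nu}\,e^{-\nu(R+2\delta)}=\frac{v}{\delta^2\nu}+e^{-\delta\nu}.
$$
This bound does not depend on $W$ or on the message, and it tends to $0$. Since $\log M\ge\nu R$ and $R<C$ was arbitrary, Theorem 1 follows. ∎

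## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. The other rate formulas for orthogonal codes

Let $\mathcal W$ be compact and convex. Applying Theorem 1 to each input alphabet $\{0,x\}$ shows that the best rate of orthogonal codes with a single nonzero letter is
$$
\max_{x\in\mathcal X'}\ \min_{W\in\mathcal W}\frac{D(W_x\|W_0)}{c(x)} .
$$
This is [1, Proposition 6].

We also recover the max–min expression that [1] gives for mixed strategies:
$$
C=\sup_{r\ge0:\ \sum_xr_xc(x)=1}\ \min_{W\in\mathcal W}\ \sum_xr_xD(W_x\|W_0),
$$
with $0\cdot\infty=0$. The right side is at most $C$ because each sum is at most $F(W)$. It is at least $C$ by (1) and (2).

### 4.2. One likelihood-ratio decoder for all rates

Suppose that $\mathcal W$ is compact and convex and that all its transition probabilities are positive. Then the functions $\log(W_x/W_0)$ are uniformly bounded, and each is the unique maximizer in (1) for the pair $(W_x,W_0)$.

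In the lemma we may take every $h_j$ of this form, so that the $g_x$ are bounded independently of $R$. Let $R\uparrow C$ and pass to a convergent subsequence of the pairs $(r,g)$. The limit satisfies
$$
\sum_xr_xA_{x,g_x}(W)\ge C\qquad\text{for all }W\in\mathcal W .
$$
Thus one strategy and one set of scores satisfy (2) for every $R<C$.

If $V$ minimizes $F$, then $A_{x,g_x}(V)\le D(V_x\|V_0)\le Cc(x)$ for every $x$. Since $\sum_xr_xc(x)=1$, equality must hold whenever $r_x>0$. Hence $g_x=\log(V_x/V_0)$ for every letter used.

### 4.3. The closure is necessary

Let $\mathcal W$ consist of the channels $W_0=\mathrm{Ber}(0)$, $W_1=\mathrm{Ber}(t)$ with $0<t\le1$. This set is convex, and $F=\infty$ on it. Its closure contains a channel with $W_1=W_0$, so its capacity per unit cost is $0$.

### 4.4. Infinite alphabets

**Theorem 2.** *Let $\mathcal X'$ be any nonempty set, with costs in $(0,\infty)$, and let $\mathcal Y$ be a Polish space. Let $\mathcal W$ be a nonempty convex set of channels that is compact in the product, over $x\in\mathcal X$, of the topologies of weak convergence. Then the capacity per unit cost is*
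$$
C=\min_{W\in\mathcal W}\ \sup_{x\in\mathcal X'}\frac{D(W_x\|W_0)}{c(x)} .
$$
*Every rate below $C$ is achieved by orthogonal codes with a fixed finite set of letters and fixed bounded continuous scores.*

*Proof.* For Borel probability measures on a Polish space, the Donsker–Varadhan formula states that
$$
D(P\|Q)=\sup_g\,\{Pg-\log Qe^g\},
$$
where $g$ may range over either the bounded continuous or the bounded measurable functions [13, Lemma 1.4.3(a)]. For $Z>0$ we have $\max_a(a+1-e^aZ)=-\log Z$. Adding a constant $a$ to $g$ therefore shows that (1) holds for both classes.

Now repeat Section 3 from (1) onward, with a supremum in the definition of $F$. Use measurable functions in Step 1 and continuous functions elsewhere. Each $A_{x,g}$ is still bounded, continuous and affine on $\mathcal W$. The lemma produces finitely many nonzero weights, so Step 3 is unchanged. ∎
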